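\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\LogSAT}{\textup{Log-SAT}}

\title{Sharp exponents for some geometric problems in dimension $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how fast the following problems on $n$ objects in $\R^d$ can be solved:
\begin{itemize}
\item[i)] enclosing points in a thinnest cylinder,
\item[ii)] separating red points from blue points with two hyperplanes,
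\item[iii)] satisfying as many linear inequalities as possible.
\end{itemize}
Giannopoulos, Knauer and Rote proved them W[1]-hard in $d$ and derived an
$n^{\Omega(d)}$ lower bound from the Exponential Time Hypothesis, which has
since been refuted. Assuming that satisfiability of CNF formulas of
\emph{unbounded} width admits no exponential improvement over exhaustive search,
we rule out time $O(n^{d-1-\eps})$ for (i) and (ii) for every fixed $d\ge3$, and
time $O(n^{d-\eps})$ for (iii) for every fixed $d\ge2$. The exponent is optimal
for (iii), for (ii) by a new $O(n^{d-1+\eps})$-time algorithm, and for centrally
symmetric instances of (i). We also strengthen W[1]-hardness: if any of the three
problems is fixed-parameter tractable, then CNF satisfiability can be decided in
subexponential time.
\end{abstract}

\section{Introduction}

This paper is about the exponent of $n$ in the running time of three problems in
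$\R^d$: minimum enclosing cylinder, separation by two hyperplanes, and
maximum-size feasible subsystem. Giannopoulos, Knauer and Rote~\cite{GKR} showed
that they are W[1]-hard with respect to $d$, and that the exponent is $\Omega(d)$
under the Exponential Time Hypothesis (ETH). This leaves the constant in front
of $d$ undetermined. Moreover, ETH was refuted in two preprints of October 2026;
see~\cite{MIT} for an account.

The new satisfiability algorithms apply to clauses of bounded width. For general
CNF formulas $F$, with $N$ variables, $m$ clauses and length $|F|$, the following
hypothesis of Cygan et al.~\cite{Cygan} remains open~\cite{Kundu,MIT}.
\begin{quote}
\textbf{CNF hypothesis.} There is no $\delta>0$ for which satisfiability of CNF
formulas can be decided in time $2^{(1-\delta)N}m^{O(1)}$.
\end{quote}
The corresponding parameterized problem, which we call \LogSAT, is CNF
satisfiability with parameter $\lceil N/\log|F|\rceil$; see Flum and
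Grohe~\cite[Chapter~16]{FG}. It is W[1]-hard, as one sees by writing the vertices
of a clique in binary. It is not known to belong to W[1], and it is open whether
$\mathrm{FPT}=\mathrm{W}[1]$ implies a $2^{o(N)}|F|^{O(1)}$-time satisfiability
algorithm~\cite{KK}.

\paragraph{Results.}
The decision problems are these.
\begin{itemize}
\item[i)] Does some line meet all of $n$ given unit balls in $\R^d$?
\item[ii)] Can two given sets of $n$ points in total be strictly separated by two
hyperplanes in $\R^d$?
\item[iii)] Does some point of $\R^d$ satisfy at least $l$ of $n$ given linear
inequalities?
\end{itemize}
For every fixed $d$ and $\eps>0$, Theorems~\ref{thm:cyl}, \ref{thm:sep},
\ref{thm:alg} and~\ref{thm:fs} give the following picture. The lower bounds assume
the CNF hypothesis and hold for rational inputs with $O(\log n)$ bits per number.
\begin{center}
\begin{tabular}{lll}
 & impossible & possible\\\hline
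i)\rule{0pt}{2.6ex} & $O(n^{d-1-\eps})$, $d\ge3$ &
   $O(n^{d-1}\log n)$ for centrally symmetric input\\
ii) & $O(n^{d-1-\eps})$, $d\ge3$ & $O(n^{d-1+\eps})$ expected (new)\\
iii) & $O(n^{d-\eps})$, $d\ge2$ & $O(n^d)$, by constructing the arrangement~\cite{EOS}
\end{tabular}
\end{center}
Thus the exponents of (ii) and (iii) are exactly $d-1$ and $d$. Our hard instances
of (i) are centrally symmetric. For general instances, where a line has $2d-2$
degrees of freedom, we do not determine the exponent.

When $d$ is the parameter, we show that all three problems are \LogSAT-hard under
fpt-reductions. This implies their W[1]-hardness. It also shows that an
$f(d)n^{O(1)}$-time algorithm for one of them would decide CNF satisfiability in
time $2^{o(N)}|F|^{O(1)}$.

\paragraph{Related work.}
The closest lower bounds are those of Munteanu, Omlor and Phillips~\cite{MOP} for
optimal halfspace classification, a dual form of (iii). They obtain the exponent
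$\lceil(d+1)/2\rceil$ from the $k$-SUM conjecture, as do Pinto, Palit and
Raskhodnikova (see~\cite{MOP}). They obtain the exponent $d$ from the affine
degeneracy conjecture, which in dual form already asserts this exponent for a
special case of (iii). Quadratic lower bounds in the plane were based on 3SUM by
Gajentaan and Overmars~\cite{GO} and on the $k$-AP hypothesis by
Fischer~\cite{Fis1}. The hypotheses on 3SUM~\cite{AW}, on $k$-SUM for odd
$k$~\cite{CIMY} and on $k$-AP~\cite{Fis2} have now been refuted.

For (i) and (ii) we know of no improvement on the $n^{\Omega(d)}$ bound
of~\cite{GKR}. In the plane, (ii) can be solved in $O(n\log n)$
time~\cite{HMRS,HNRS}. In $\R^3$, Agarwal, Aronov and Koltun~\cite{AAK} decide
weak separability by a wedge in near-quadratic time and by a double wedge in
near-cubic time. For strict separation our algorithm is near-quadratic in both
cases.

Chen~\cite{Chen} used Chinese remaindering to pack Boolean vectors into a few
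integers. Saha, Xu and Ye~\cite{SXY}, building on OpenAI's disproof of the unit
distance conjecture, replaced $\Z$ by number fields with completely split primes.
They obtained quadratic lower bounds for furthest pair and Hopcroft's problem in
superconstant dimension. We take this idea from them; such fields had been used
earlier for error-correcting codes~\cite{Gur}. What we add is a way of reading a
clause off $k$ packed numbers that loses nothing in the exponent, even for $k=2$.

\section{Preliminaries}
\subsection{Methodology}

All our reductions pass through the problem of finding a point of a box in $\R^k$
that avoids a given set of slabs, a higher-dimensional version of the strip
covering problem of~\cite{GO}. We split the variables of a formula into $k$ blocks
and represent an assignment to block $i$ by one real number $x_i$. In the
terminology of~\cite{GKR}, \emph{scaffolding} slabs confine the $i$th coordinate
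to these $2^{N/k}$ numbers. For every clause we then find a linear form
$\sum a_ix_i$ whose value shows whether the clause is satisfied.
\emph{Constraint} slabs cover the gaps between the good values.

The difficulty is that the form must take only about $2^{N/k}$ values on the $2^N$
assignments. We store the variables as residues of the $x_i$ modulo distinct
primes. The $a_i$ are prescribed only modulo the few primes relevant to the
clause, so they can be chosen small. With ordinary primes every literal would cost
about $\log N$ bits, which is too much for clauses of linear width. In a suitable
number field it costs $O(1)$ bits.

\paragraph{Model of computation.}
The reductions are deterministic, run on a word RAM and output rational numbers.
To exclude randomized algorithms, the CNF hypothesis has to be assumed for
randomized algorithms. The upper bounds count arithmetic operations. They use only
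tests of bounded algebraic degree, so for $O(\log n)$-bit inputs they hold on the
word RAM too.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $o$ for the origin, $e_i$ for the unit vectors, and
$\|\cdot\|$ for the Euclidean norm. All formulas are in CNF. Clauses are nonempty
and contain no variable twice.

A \emph{slab system} in $\R^k$ is a list of triples $(a,b,w)$ with
$a\in\Z^k\setminus\{0\}$, $b,w\in\Z$ and $w\ge1$. The triple stands for the slab
$|a\cdot y-b|<w$, and $U$ denotes the largest absolute value of an integer in the
list. The system \emph{represents} a formula $F$ if the following two conditions
hold.
\begin{itemize}
\item[(S1)] If $F$ is satisfiable, some $y\in[1,2]^k$ has $|a\cdot y-b|\ge w+1$
for all triples.
\item[(S2)] If some $y$ with $\|y\|\le3k$ has $|a\cdot y-b|\ge w$ for all triples,
then $F$ is satisfiable.
\end{itemize}

\section{Avoiding slabs}\label{sec:slabs}

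\subsection{Number fields}
Let $K$ be a totally real number field of degree $\ell$, with ring of integers
$\OO$, discriminant $\rho^\ell$ and embeddings $\sigma_1,\dots,\sigma_\ell$. We
regard $K$ as a subfield of $\R$ through $\sigma_1$. Put
\[
\mu_1(x)=\frac1\ell\sum_t|\sigma_t(x)|,\qquad
\mu_2(x)=\Bigl(\frac1\ell\Tr x^2\Bigr)^{1/2}.
\]
By the inequalities between means, a nonzero element $x$ of a fractional ideal
$\ida$ satisfies
\begin{equation}\label{eq:means}
\mu_2(x)\ge\mu_1(x)\ge|\Nm x|^{1/\ell}\ge(\Nm\ida)^{1/\ell}.
\end{equation}
In computations, $\OO$ is given by the multiplication table of a $\Z$-basis. We
use two facts about Euclidean lattices of rank $\ell$. The covering radius times
the length of a shortest nonzero dual vector is at most $\ell/2$~\cite{Ban}. A
closest lattice vector, with respect to a rational positive definite form, can be
found deterministically in time $2^{O(\ell)}$ times a polynomial in the input
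length~\cite{MV}.

\begin{lemma}\label{lem:lattice}
Let $R$ be a positive integer, $M=(3R)^\ell$, and
$\OO_R=\{z\in\OO\mid\mu_1(z)\le R\}$.
\begin{itemize}
\item[\rm(a)] Every residue class modulo a nonzero ideal $\ida\subseteq\OO$
contains an $x$ with $\mu_2(x)\le\rho(\Nm\ida)^{1/\ell}$. One closest vector
computation finds it.
\item[\rm(b)] The elements of $\OO_R$ are pairwise incongruent modulo $3R$, so
$|\OO_R|\le M$. They lie in $[-M,M]$, and any two differ by at least $1/M$.
\item[\rm(c)] Let $R=kR_1R_2$ with positive integers $k,R_1,R_2$. Let
$a_1,\dots,a_k\in\OO$, not all zero, have $\mu_2(a_i)\le R_2$. With $M$ closest
vector computations we can list a set $Z\subseteq\OO_R$ that contains every sum
$\sum a_ix_i$ with $x_i\in\OO$ and $\mu_2(x_i)\le R_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The dual of $\ida$ under the trace form is a fractional ideal of norm
$(\rho^\ell\Nm\ida)^{-1}$. By~\eqref{eq:means} its nonzero vectors have length at
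least $\sqrt\ell\,\rho^{-1}(\Nm\ida)^{-1/\ell}$. So the covering radius of $\ida$
is at most $\frac12\sqrt\ell\,\rho(\Nm\ida)^{1/\ell}$.

(b) The difference $w$ of two distinct elements has $\mu_1(w)\le2R$, so
$w\notin3R\OO$ by~\eqref{eq:means}. The numbers
$1,|\sigma_2(w)|,\dots,|\sigma_\ell(w)|$ have mean at most $3R$, and hence product
at most $M$. As $|\Nm w|\ge1$, we get $|w|\ge1/M$. Finally,
$|z|\le\ell R\le M$ for $z\in\OO_R$.

(c) The element $A=\sum a_i^2$ is totally positive, so
$\phi(z)=\frac1\ell\Tr(z^2/A)$ is a rational positive definite form. Let
$Z=\{z\in\OO\mid\phi(z)\le kR_1^2\}$. In every embedding
$(\sum a_ix_i)^2\le A\sum x_i^2$, so $Z$ contains the sums. By Cauchy--Schwarz,
$\mu_1(z)^2\le\phi(z)\cdot\frac1\ell\Tr A\le R^2$ for $z\in Z$. Hence
$Z\subseteq\OO_R$, and by (b) every element of $Z$ is the unique minimizer of
$\phi$ in its class modulo $3R$. We go through all $M$ classes.
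\end{proof}

The existence of the following fields is classical. We include the argument
because we need to construct them in single exponential time.

\begin{lemma}\label{lem:field}
There is a constant $\rho$ such that, for every power of two $\ell\ge2$, we can
compute in time $2^{O(\ell)}$ the ring of integers $\OO$ of a totally real field of
degree $\ell$ and discriminant $\rho^\ell$, together with distinct prime ideals
with $2\OO=\pp_1\cdots\pp_\ell$. The multiplication table has $\ell^{O(1)}$ bits.
\end{lemma}
\begin{proof}
Take distinct primes $p_1,\dots,p_{12}\equiv1\pmod8$, and let
$\rho=\sqrt{p_1\cdots p_{12}}$ and $K_0=\Q(\rho)$. Let $\Omega$ be the maximal
pro-$2$ extension of $K_0$ that is unramified and totally real and in which the
two primes above $2$ split completely. It contains
$\Q(\sqrt{p_1},\dots,\sqrt{p_{12}})$, so its Galois group has generator rank
$g\ge11$. By Shafarevich's bound the relation rank is at most $g$ plus the number
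of infinite places and prescribed split primes, that is, $g+4$. By the
Golod--Shafarevich theorem, a nontrivial finite $2$-group has relation rank greater
than $g^2/4$. (For both results see~\cite[Chapters~III and~X]{NSW}.) So $\Omega$ is
infinite.

Suppose that we have reached a field $K\subset\Omega$ of degree $\ell$ from $K_0$
by quadratic steps. The nontrivial pro-$2$ group $\operatorname{Gal}(\Omega/K)$
has an open subgroup of index $2$, so $K$ has a quadratic extension
$K(\sqrt\alpha)\subset\Omega$. It is unramified, so $\alpha\OO=\ida^2$ for a
fractional ideal $\ida$. The lattice $\ida^{-1}$ has covolume
$\rho^{\ell/2}|\Nm\alpha|^{-1/2}$. By Minkowski's theorem it contains a $\beta\ne0$
with $\sigma_t(\beta)^2\le\rho/|\sigma_t(\alpha)|$ for all $t$. Replacing $\alpha$
by $\alpha\beta^2$, we may assume that $\alpha\in\OO$ and $\mu_2(\alpha)\le\rho$.
Lemma~\ref{lem:lattice}(c), with $k=a_1=R_2=1$ and $R_1=\lceil\rho\rceil$, lists
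$2^{O(\ell)}$ candidates for $\alpha$.

For each nonsquare candidate, the order $\OO[\sqrt\alpha]$ has discriminant of
absolute value $2^{O(\ell)}$, which we factor by trial division. The maximal order
and the primes above $2$ can then be computed in polynomial time~\cite{Len}. We
accept a candidate if the field is totally real, its discriminant is
$\rho^{2\ell}$, and $2$ splits completely. Some candidate is accepted. Every
accepted field lies in $\Omega$, since its Galois closure over $K_0$ is a
$2$-extension with the defining properties of $\Omega$. So the process can be
continued. After each step we LLL-reduce the basis. Its vectors then have length
$2^{O(\ell^2)}$, which bounds the size of the table.
\end{proof}

From now on $\OO$ is one of these rings. Note that
$\OO/\pp_t^\beta=\Z/2^\beta\Z$ for all $t$ and all integers $\beta\ge1$. Residues
and solutions of simultaneous congruences can be computed in polynomial time by
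linear algebra over $\Z$.

\subsection{Constraint slabs}

An \emph{encoding} of $F$ with positive integer bounds $R_1,R_2$ consists of:
\begin{itemize}
\item a partition of the variables into $k$ blocks and, for each $i\in[k]$, a
bijection from the assignments of block $i$ to a set $X_i\subset\OO$ on which
$\mu_2\le R_1$;
\item for each clause $C$, coefficients $a_{C1},\dots,a_{Ck}\in\OO$, not all zero,
with $\mu_2(a_{Ci})\le R_2$;
\item for each clause $C$, a polynomial-time test on elements of $\OO$. For
$x\in X_1\times\dots\times X_k$, it accepts $\sum a_{Ci}x_i$ exactly when the
assignment $x$ satisfies $C$.
\end{itemize}
As before, let $R=kR_1R_2$ and $M=(3R)^\ell$.

\begin{lemma}\label{lem:round}
From an encoding of $F$ we can compute a slab system in $\R^k$ that represents
$F$, in time $M\,2^{O(\ell)}(|F|+k+\log M)^{O(1)}$. It has at least $2^{N/k}$ and
at most $(k+m)(M+1)$ slabs, and $U=M^{O(1)}$.
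\end{lemma}
\begin{proof}
Let $\tau=kM+1$ and $W=6\tau M$. For a clause $C$, list the set $Z$ of
Lemma~\ref{lem:lattice}(c), and let $Z_C$ consist of its accepted elements. We
define $k+m$ integer linear forms on $\R^k$, each with a list of integers:
\begin{align*}
f_i(v)&=W^2v_i, & L_i&=\{\lfloor W^2x\rfloor\mid x\in X_i\},\\
f_C(v)&=\textstyle\sum_i\lfloor Wa_{Ci}\rfloor v_i, &
L_C&=\{\lfloor Wz\rfloor\mid z\in Z_C\}.
\end{align*}
The sets $X_i$ and $Z_C$ and the coefficients lie in $\OO_R$. By
Lemma~\ref{lem:lattice}(b), the forms are nonzero, each list has at most $M$
entries, and these are more than $4\tau$ apart. Add the two \emph{sentinels}
$\pm10k^2MW^2$ to each list. For each form $f$ and consecutive entries $c<c'$ of
its list, take the slab
\[
|2f(v)-c-c'|<c'-c-4\tau,\qquad\text{where } v_i=2My_i-3M.
\]
The bounds on size and time are immediate.

For $x\in X_1\times\dots\times X_k$ we have
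\begin{equation}\label{eq:round}
\Bigl|f_C(x)-W\sum_i a_{Ci}x_i\Bigr|\le kM.
\end{equation}
If $x$ satisfies $F$, choose $v=x$, so that $y\in[1,2]^k$. Each $f(v)$ is within
$\tau$ of an entry of its list. Hence $|2f(v)-c-c'|\ge c'-c-2\tau$ for every slab,
which proves (S1).

Now let $y$ avoid all slabs, with $\|y\|\le3k$. Then $|v_i|\le9kM$, and
$|f(v)|\le9k^2MW^2$ for every form. So $f(v)$ lies between the sentinels and is
within $2\tau$ of an entry other than a sentinel. In particular, there are
$x_i\in X_i$ with $|v_i-x_i|\le3\tau/W^2$. For every clause $C$ this gives
$|f_C(v)-f_C(x)|\le kMW\cdot3\tau/W^2\le\tau$. There is also a $z\in Z_C$ with
$|f_C(v)-Wz|\le2\tau+1$. Together with~\eqref{eq:round},
\[
\Bigl|z-\sum_i a_{Ci}x_i\Bigr|\le\frac{4\tau}W<\frac1M.
\]
Both numbers lie in $\OO_R$, so they are equal. Thus $x$ satisfies $C$, which
proves (S2).
\end{proof}

\subsection{Two encodings}

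The first encoding keeps $k$ fixed and preserves the exponent.

\begin{lemma}\label{lem:sharp}
Fix $k\ge1$ and $\eps>0$. Given $F$, we can compute in time
$2^{(1/k+\eps)N}m^{O(1)}$ a family of $m^{O(1)}$ formulas, at least one of which is
satisfiable if and only if $F$ is, and a representing slab system in $\R^k$ for
each of them. In each system, $U$ is polynomial in the number of slabs.
\end{lemma}
\begin{proof}
Let $0<\gamma<1$ be a small constant, assume that $N$ is large in terms of
$\gamma$ and $k$, and let $\omega=\lceil\gamma^2N\rceil$. We first reduce the width
to $\omega$ by Schuler's method~\cite{Sch}. Truncate every longer clause to its
first $\omega$ literals and output the resulting formula, which implies $F$. A
solution of $F$ that is lost in this way falsifies a truncated clause. So, for each
truncated clause, set its $\omega$ literals to false in $F$, simplify, and recurse
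unless a clause has become empty. The depth is at most $\gamma^{-2}$, so we output
$m^{O(1)}$ formulas. We regard each of them as a formula in all $N$ variables and
encode it as follows.

Let $\ell$ be the power of two in $[\gamma N,2\gamma N)$, and let
$\beta=\lceil N/\ell\rceil\le2/\gamma$. Split the variables into $\ell$ groups of
size at most $\beta$. Read an assignment to group $t$ as the binary expansion of a
number $\xi_t\in\{0,\dots,2^\beta-1\}$. Split $[\ell]$ into sets $I_1,\dots,I_k$ of
size at most $\lceil\ell/k\rceil$. Block $i$ consists of the groups in $I_i$, and
an assignment to it is encoded by an element $x_i$ with
\[
x_i\equiv\xi_t\pmod{\pp_t^\beta}\qquad\text{for all }t\in I_i.
\]
A clause $C$ touches a set $I_C$ of at most $\omega$ groups. For $t\in I_C$ we
require
\[
a_{Ci}\equiv\begin{cases}1&\text{if }t\in I_i,\\0&\text{otherwise}\end{cases}
\pmod{\pp_t^\beta}.
\]
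Then $\sum_ia_{Ci}x_i\equiv\xi_t\pmod{\pp_t^\beta}$ for all $t\in I_C$. The test
computes these residues and evaluates $C$.

By the Chinese remainder theorem and Lemma~\ref{lem:lattice}(a), the congruences
can be solved within the bounds
$R_1=\lceil\rho\,2^{\beta\lceil\ell/k\rceil/\ell}\rceil$ and
$R_2=\lceil\rho\,2^{\beta\omega/\ell}\rceil$. Since
$\beta\lceil\ell/k\rceil\le(N+\ell)/k+\beta$ and $\beta\omega\le4\gamma N$, we have
\[
M\le(12k\rho^2)^\ell\;2^{\beta\lceil\ell/k\rceil+\beta\omega}=2^{N/k+O(\gamma N)},
\]
where the hidden constant depends only on $k$. Computing the field and the encoding
takes time $M\,2^{O(\ell)}|F|^{O(1)}$. For small enough $\gamma$, the claim follows
from Lemma~\ref{lem:round}.
\end{proof}

Here the exponent of $m$ depends on $k$, which an fpt-reduction cannot afford. The
second encoding avoids width reduction by letting all blocks share the primes.

\begin{lemma}\label{lem:fpt}
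Given $F$ and $k$, we can compute a slab system in $\R^k$ that represents $F$ in
time $(2k)^{O(N/k+1)}|F|^{O(1)}$, where the hidden constants are absolute.
\end{lemma}
\begin{proof}
Let $\ell$ be the least power of two with $\ell\ge\max(2,N/k)$, and choose $\beta$
with $k<2^\beta\le2k$. After adding dummy variables, arrange the variables in a
$k\times\ell$ array $(\xi_{it})$ whose rows are the blocks. For every $t\in[\ell]$
require, modulo $\pp_t^\beta$, that $x_i\equiv\xi_{it}$, and that
$a_{Ci}\equiv1$, $-1$ or $0$ according as $\xi_{it}$ occurs in $C$ positively,
negatively or not at all. Lemma~\ref{lem:lattice}(a) gives solutions with
$R_1=R_2=2k\lceil\rho\rceil$.

Let $\nu_t$ be the number of negative literals of $C$ in column $t$. Modulo
$\pp_t^\beta$, the element $\nu_t+\sum_ia_{Ci}x_i$ is congruent to the number of
true literals of $C$ in that column, which is less than $2^\beta$. The test accepts
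$z$ if $\nu_t+z\notin\pp_t^\beta$ for some $t$. Now apply Lemma~\ref{lem:round}
with $M=(2k)^{O(\ell)}$.
\end{proof}

\paragraph{Reduction.}
A \emph{slab reduction} to a geometric problem transforms a system of $n$ slabs in
$\R^k$, in time $n(k+\log U)^{O(1)}$, into an instance with $O(n+k)$ objects in
dimension $d(k)\le k+1$, whose numbers have $O(\log(2kU))$ bits. If the system
represents $F$, the instance must be positive exactly when $F$ is satisfiable.

\begin{lemma}\label{lem:main}
Suppose that a problem has a slab reduction.
\begin{itemize}
\item[\rm(a)] An $O(n^\alpha)$-time algorithm in dimension $d(k)$, with
$\alpha\ge1$, decides CNF satisfiability in time $2^{(\alpha/k+\eps)N}m^{O(1)}$ for
every $\eps>0$. So the CNF hypothesis implies $\alpha\ge k$.
\item[\rm(b)] The problem is \LogSAT-hard with respect to $d$. If it is
fixed-parameter tractable, CNF satisfiability can be decided in time
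$2^{o(N)}|F|^{O(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:sharp}. For (b), use Lemma~\ref{lem:fpt} with
$k=\lceil N/\log|F|\rceil^2$. Then $(N/k)\log(2k)=O(\log|F|)$, so the reduction
takes polynomial time. Given an $f(d)n^{O(1)}$-time algorithm, use
Lemma~\ref{lem:fpt} instead with $k$ tending to infinity so slowly that
$k+f(d(k))=O(N)$.
\end{proof}

\section{Minimum enclosing cylinder}\label{sec:cyl}

Given a slab system in $\R^k$ that represents $F$, we build a family $\mathcal B$
of unit balls in $\R^d$, $d=k+1$. As in~\cite{GKR}, the family is symmetric about
$o$. If a line stabs $\mathcal B$, so does its reflection in $o$, and by convexity
so does the parallel line through $o$. The line through $o$ with unit direction $u$
meets the ball with center $c$ exactly when
\begin{equation}\label{eq:stab}
(c\cdot u)^2\ge\|c\|^2-1.
\end{equation}

Let $T=6kU$. The scaffolding consists of the two balls with centers $\pm3Ue_d$.
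They exclude $u_d=0$, so up to sign the direction is
\[
u(y)=\frac{(y,T)}{\sqrt{T^2+\|y\|^2}}\qquad\text{for some }y\in\R^k.
\]
By~\eqref{eq:stab}, this line stabs the scaffolding exactly when
$\|y\|\le T/\sqrt{9U^2-1}$. The right-hand side lies between $2k$ and $3k$.

\subsection{Constraint balls}

For a slab $(a,b,w)$ let $g=(Ta,-b)\in\Z^d$, and note that $\|g\|\ge T>w$. Round
$\sqrt{\|g\|^2-w^2}$ down to a multiple $\kappa$ of $1/(2\|g\|^2)$. Then
$\kappa>0$ and
\[
w^2\le\|g\|^2-\kappa^2\le w^2+1\le(w+\tfrac12)^2.
\]
The two constraint balls of the slab have centers $\pm g/\kappa$. For them,
\eqref{eq:stab} becomes
\begin{equation}\label{eq:ball}
\frac{|a\cdot y-b|}{\sqrt{1+\|y\|^2/T^2}}\ge\theta,\qquad\text{where }
\theta=\sqrt{\|g\|^2-\kappa^2}\in[w,w+\tfrac12].
\end{equation}

\paragraph{Reduction.}
Let $\mathcal B$ consist of the scaffolding and the constraint balls of all slabs.

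\begin{lemma}
Some line stabs $\mathcal B$ exactly when $F$ is satisfiable.
\end{lemma}
\begin{proof}
A stabbing line gives a point $y$ with $\|y\|\le3k$. By~\eqref{eq:ball} it avoids
all slabs, so (S2) applies. Conversely, take $y$ from (S1). Since $\|y\|^2\le4k$,
the line with direction $u(y)$ stabs the scaffolding, and the left-hand side
of~\eqref{eq:ball} is at least $(w+1)(1-2k/T^2)\ge w+\frac12$.
\end{proof}

This is a slab reduction, and Lemma~\ref{lem:main} yields:

\begin{theorem}\label{thm:cyl}
Stabbing $n$ unit balls in $\R^d$ with a line is \LogSAT-hard with respect to $d$.
Under the CNF hypothesis, it cannot be decided in time $O(n^{d-1-\eps})$ for any
fixed $d\ge3$ and $\eps>0$, even for centrally symmetric families.
\end{theorem}

\paragraph{Remark.}
Symmetric families can be handled in time $O(n^{d-1}\log n)$. By~\eqref{eq:stab},
the feasible directions form a closed subset of the unit sphere that is bounded by
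at most $2n$ hyperplanes. Take a feasible direction that lies on as many of them as
possible, and let $E$ be their intersection. If $\dim E>2$, the unit vectors in $E$
form a connected set, and by maximality all of them are feasible. Otherwise the
direction lies in a $2$-flat cut out by $d-2$ of the hyperplanes. So it suffices to
go through the $O(n^{d-2})$ flats defined by at most $d-2$ hyperplanes. In each
$2$-flat we sweep the circle of unit vectors, and in each larger flat we test one
unit vector.

\section{Separation by two hyperplanes}\label{sec:sep}

Let $P$ be a set of red points and $Q$ a set of blue points. We consider two
hyperplanes that avoid $P\cup Q$, and the three notions of separation
from~\cite{GKR}:
\begin{itemize}
\item[(a)] no cell formed by the hyperplanes contains points of both colors;
\item[(b)] in addition, $Q$ lies in a single cell;
\item[(c)] in addition to (a), one of $P$ and $Q$ lies in a single cell.
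\end{itemize}

Given a slab system in $\R^k$ that represents $F$, let $d=k+1$ and $\eta=1/(2U)$.
The scaffolding is
\[
P^0=\{\pm2e_i\mid i\in[k]\}\cup\Bigl\{\pm\frac{e_d}{1-\eta}\Bigr\},\qquad
Q=\{o\}\cup\{\pm\tfrac13e_i\mid i\in[k]\}\cup\Bigl\{\pm\frac{e_d}{1+\eta}\Bigr\}.
\]
In a separation, every segment from a red to a blue point is crossed by one of the
hyperplanes. Each hyperplane avoids $o$, so it has an equation $u\cdot p=1$ and
meets every line through $o$ at most once. Each coordinate axis carries two
disjoint red--blue segments, one on either side of $o$. Hence each hyperplane
crosses one of the two, and
\begin{equation}\label{eq:axes}
|u_i|<3\quad\text{for } i\in[k],\qquad 1-\eta<|u_d|<1+\eta.
\end{equation}

\subsection{Constraint points}

For a slab $(a,b,w)$ we use the two red points $\pm p$, where
$p=(a,-b)/(w+\frac12)$. The segments from $o$ to $p$ and from $o$ to $-p$ must be
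crossed by different hyperplanes. So both hyperplanes satisfy $|u\cdot p|>1$.

\paragraph{Reduction.}
Let $P$ consist of $P^0$ and the constraint points of all slabs.

\begin{lemma}
In each of the three senses, $P$ and $Q$ are separable exactly when $F$ is
satisfiable.
\end{lemma}
\begin{proof}
Take $y$ from (S1) and let $u=(y,1)$. Then $|u\cdot q|<1$ for all $q\in Q$ and
$|u\cdot p|>1$ for all $p\in P$. So the hyperplanes $u\cdot p=\pm1$ separate in
sense (b), and hence in all three.

Conversely, let $u$ belong to one hyperplane of a separation in sense (a). Write
$u$ or $-u$ as $(y,t)$ with $t>0$. By~\eqref{eq:axes} we have $\|y\|\le3k$, and for
every slab
\[
|a\cdot y-b|\ge|a\cdot y-tb|-\eta|b|>w+\tfrac12-\tfrac12=w.
\]
Now (S2) applies.
\end{proof}

Again Lemma~\ref{lem:main} yields:

\begin{theorem}\label{thm:sep}
Each version of separating $n$ points in $\R^d$ by two hyperplanes is \LogSAT-hard
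with respect to $d$. Under the CNF hypothesis, it cannot be decided in time
$O(n^{d-1-\eps})$ for any fixed $d\ge3$ and $\eps>0$.
\end{theorem}

\subsection{A matching algorithm}

Fix $d\ge2$, and let $P$ and $Q$ be arbitrary disjoint nonempty sets. Describe the
hyperplanes by affine functions $h,h'$, and consider the possible colorings of
their four sign patterns. Up to exchanging the colors, a separation can be put into
one of two forms:
\begin{itemize}
\item[(W)] \emph{wedge}: $h,h'>0$ on $Q$, and at every point of $P$ one of $h,h'$
is negative;
\item[(D)] \emph{double wedge}: $hh'>0$ on $Q$ and $hh'<0$ on $P$.
\end{itemize}
Separation by a single hyperplane is included in (W). So all three versions reduce
to deciding (W) and (D).

Once the sign vector $s$ of $h$ is known, two linear feasibility tests remain. In
case (W), each of the two sign classes of $P$ must be strictly separable from $Q$.
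In case (D), both $s$ and $\bar s$ must be realized by affine functions, where
$\bar s$ arises from $s$ by reversing the signs of the red points. We will generate
$O(n^{d-1+\eps})$ candidates for $s$ and test each in time $O(n^\eps)$.

There are $\Theta(n^d)$ realizable sign vectors in general, so a factor $n$ has to
be saved. For (W) we use the zone theorem of Aronov, Pellegrini and
Sharir~\cite{APS}: in an arrangement of $r$ hyperplanes in $\R^d$, the cells met by
the boundary of a convex set have $O(r^{d-1}\log r)$ faces in total. For (D) we
prove a substitute, by the induction scheme of Edelsbrunner, Seidel and
Sharir~\cite{ESS}.

Let $V$ be a set of $r+2$ red and blue vectors in $\R^{d+1}$ in which both colors
occur, and in which any $d+1$ or fewer vectors are linearly independent. Call
$s\in\{\pm1\}^V$ \emph{good} if both $s$ and $\bar s$ are sign vectors of linear
functions. A \emph{$j$-border} is a pair $(s,J)$, with $s$ good, $J\subseteq V$ and
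$|J|=j$, such that some nonzero linear function vanishes on $J$ and has the signs
$s$ on $V\setminus J$.

\begin{lemma}\label{lem:border}
For fixed $d\ge1$ and $0\le j\le d$, the maximum number $z_j(r,d)$ of $j$-borders
is $O(r^{d-1}\log^{d-1}r)$.
\end{lemma}
\begin{proof}
Let $d=1$, and let $x,x'\in\R^2$ realize $s$ and $\bar s$. The half-turn from $x$
through $x'$ to $-x$ crosses first all lines $v^\perp$ with $v$ red and then all
those with $v$ blue. So the red lines are consecutive, and $x$ lies in one of the
four sectors bounded by lines of different colors. Hence $z_0\le4$ and $z_1\le8$.

Let $d\ge2$, $j\le d-1$ and $r>d$. Set aside one vector of each color, and let $v$
be one of the other $r$. A $j$-border $(s,J)$ with $v\notin J$ restricts to a
$j$-border $(s',J)$ of $V\setminus\{v\}$. Suppose that $(s',J)$ arises twice, once
for each sign of $v$. Taking convex combinations, we can realize each of $s'$,
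$\bar s'$ and the pattern with zeros on $J$ by a function that vanishes at $v$. So
$(s',J)$ is also a $j$-border of the image of $V\setminus\{v\}$ in
$\R^{d+1}/\R v$, which satisfies our assumptions for $d-1$. Summing over $v$, we
count each border of $V$ at least $r-j$ times. Therefore
\[
(r-j)\,z_j(r,d)\le r\bigl(z_j(r-1,d)+z_j(r-1,d-1)\bigr).
\]
Divide by $(r-j)\binom rj=r\binom{r-1}j$. By induction on $d$,
\[
\frac{z_j(r,d)}{\binom rj}\le\frac{z_j(r-1,d)}{\binom{r-1}j}
+O(r^{d-2-j}\log^{d-2}r).
\]
Summation over $r$ bounds the left-hand side by $O(r^{d-1-j}\log^{d-1}r)$, as
required. Finally, a $d$-border is one of the at most two boundary rays of the
two-dimensional cone of a $(d-1)$-border. Hence $z_d\le2z_{d-1}$.
\end{proof}

\paragraph{Dualization.}
Replace one point $q_0\in Q$ by $d+1$ copies. These copies and one red point are the
\emph{anchors}. Move the $i$th point by $\zeta(i,i^2,\dots,i^d)$, where $\zeta>0$
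is a symbolic infinitesimal. Any $d+1$ points are now affinely independent, because
the leading coefficient of their determinant is a Vandermonde determinant. The
perturbed points serve only to generate candidates. All candidates are tested on
the original points.

Put the origin at the centroid of the copies of $q_0$. A point $x\in\R^d$ stands for
the function $p\mapsto1-x\cdot p$, and a point $p$ has the dual hyperplane
$\{x\mid x\cdot p=1\}$. The duals of the copies bound a simplex $\Delta_0$. For a
set $S$ that contains the anchors, the polytope
\[
K(S)=\{x\mid x\cdot q\le1\text{ for all blue }q\in S\}\subseteq\Delta_0
\]
has the origin in its interior.

With a separation, if there is one, we associate a \emph{target} $x\in\Delta_0$. In
case (D) we may assume $h(q_0)>0$. We let $x$ stand for a positive multiple of $h$.
The perturbation changes no sign of $h$ or $h'$, so the sign vector of $x$ is good
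for the vectors $(p,1)$.

In case (W), tilt $h$ slightly so that it takes distinct values on the original
points. Then subtract the constant that makes its minimum on the perturbed blue
points zero, say at $q_1$. The result is positive at the origin, and we let $x$
stand for a positive multiple of it. Its signs on $P$ pass the test for (W): the
negative class is still strictly separable from $Q$, and the positive class has
gained no points. Moreover, $x\in\partial K(S)$ whenever $q_1\in S$.

\paragraph{Generating candidates.}
Let $r$ be a large constant. We build a tree in which every node has a point set
$S$ containing the anchors. The root has all points, and a node with
$|S|\le r(d+2)^2$ is a leaf. At any other node, let $V$ consist of the anchors and
a random sample of $O(r\log r)$ points of $S$. In the arrangement of the duals of
$V$, we keep an open cell inside $\Delta_0$ if
\begin{itemize}
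\item in case (D), its sign vector on $V$ is good;
\item in case (W), it meets the interior of $K(S)$, and its closure is not
contained in that interior.
\end{itemize}
These conditions can be checked in $O(|S|)$ expected time by linear programming.
The kept cells have $O(r^{d-1}\log^{2d}r)$ vertices in total. In case (D) this is
Lemma~\ref{lem:border}. In case (W) it follows from the zone theorem, because every
kept cell meets the boundary of $\lambda K(S)$ for $\lambda<1$ close to $1$. The
closed cells are simple polytopes, so their bottom-vertex triangulations have
$O(r^{d-1}\log^{2d}r)$ simplices in total.

Each closed simplex $\Delta$ gives a child. Its set $S_\Delta$ consists of the
anchors and the points of $S$ whose duals meet $\Delta$. Every other point of $S$
has a constant sign on $\Delta$. We \emph{record} these points at the child, in
four sets according to color and sign. By the $\eps$-net theorem~\cite{HW}, with
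probability at least $1/2$ the interior of every simplex is met by at most $|S|/r$
duals; otherwise we sample again. At most $d$ duals pass through any vertex. Hence
\[
|S_\Delta|\le|S|/r+d(d+1)+d+2\le2|S|/r.
\]

At a leaf, the signs recorded along the path from the root, combined with every
choice of signs on $S$, give $O(1)$ candidates. If there is a target $x$, we can
descend from the root, always choosing a simplex that contains $x$. In case (D) the
cell of $x$ is always kept. In case (W) the point $q_1$ stays in $S$, since its dual
contains $x$. So $x\in\partial K(S)$, and $x$ lies in the closure of a kept cell.
Along this path all recorded signs are those of $x$. Thus some candidate passes the
test if and only if a separation of the given form exists.

For large $r$, a node has at most $(r/2)^{d-1+\eps}$ children, while
$|S|\le n(2/r)^j$ at depth $j$. So there are $O(n^{d-1+\eps})$ leaves, and spending
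time $O(|S|^{d-1+\eps})$ at every node costs $O(n^{d-1+\eps}\log n)$ in total.

\paragraph{Testing candidates.}
We use the technique of Chan~\cite{Chan} for implicit linear programs. A set $B$ of
points in $\R^d$ can be preprocessed in expected time
$O(|B|^{\lfloor d/2\rfloor+\eps})$ so that halfspace emptiness queries take
logarithmic time~\cite{CS}. Split every recorded set recursively into $g$ nearly
equal parts, for a large constant $g$, and preprocess the set and all its parts,
with the original coordinates. Since $\lfloor d/2\rfloor\le d-1$, this fits into
the time allowed per node.

A feasibility test asks whether $O(\log n)$ closed convex sets in $\R^{d+1}$
intersect. Each has the form $\{h\mid h\ge1\text{ on }B\}$ or
$\{h\mid h\le-1\text{ on }B\}$, where $B$ is a recorded set or a single point.
Membership in it is an emptiness query. For $t$ closed convex sets in fixed
dimension, Clarkson's algorithm~\cite{Cla,GW} finds the common point of least norm,
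or reports that there is none. In expectation it makes $O(t\log t)$ membership
tests and solves $O(\log t)$ subproblems, each on $O(d^2)$ of the sets. We solve
such a subproblem recursively, after replacing each $B$ by its $g$ parts. For sets
$B$ of size at most $b$, the expected time $\Phi(b)$ of a subproblem satisfies
\[
\Phi(1)=O(1),\qquad
\Phi(b)\le O(\log g)\,\Phi(\lceil b/g\rceil)+O(g\log g\log n),
\]
where the constant in front of $\log g$ depends only on $d$. For large $g$, a whole
test therefore takes expected time $O(n^\eps)$. Rescaling $\eps$, we obtain:

\begin{theorem}\label{thm:alg}
For every fixed $d\ge2$ and $\eps>0$, each version of separating $n$ points in
$\R^d$ by two hyperplanes can be decided by a Las Vegas algorithm in expected time
$O(n^{d-1+\eps})$.
\end{theorem}

\section{Maximum-size feasible subsystem}\label{sec:fs}

Here no extra dimension is needed. Given a system of $n$ slabs in $\R^k$ that
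represents $F$, let $d=k$. The scaffolding consists of the $2k$ inequalities
$1\le y_i\le2$. For each slab $(a,b,w)$ we add the two constraints
\[
a\cdot y\le b-w\qquad\text{and}\qquad a\cdot y\ge b+w.
\]

\begin{lemma}
Some point satisfies at least $n+2k$ of these $2n+2k$ inequalities exactly when $F$
is satisfiable.
\end{lemma}
\begin{proof}
A point outside a slab satisfies exactly one of its two constraints, and a point
inside satisfies neither. So the count $n+2k$ is reached exactly by the points of
$[1,2]^k$ that avoid all slabs. Now apply (S1) and (S2).
\end{proof}

A last application of Lemma~\ref{lem:main} gives:

\begin{theorem}\label{thm:fs}
Deciding whether $l$ out of $n$ linear inequalities in $d$ variables can be
satisfied together is \LogSAT-hard with respect to $d$. Under the CNF hypothesis,
it cannot be done in time $O(n^{d-\eps})$ for any fixed $d\ge2$ and $\eps>0$.
\end{theorem}

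\end{document}
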